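# Sharp limits on the heavy Majorana neutrino contribution to the neutrinoless double-beta decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact seesaw relation turns a limit on the neutrinoless double-beta ($0\nu\beta\beta$) decay into a limit on $|\sum R_{ek}^2M_k|$, provided that heavy neutrino exchange and loop corrections are negligible. Both provisos are known to fail in special cases. We determine how large the exceptional set can be. For any number of heavy neutrinos and any mixing strengths, heavy exchange exceeds $t$ times light exchange on at most a fraction $\pi^{-1}\arcsin(\epsilon/t)$ of the heavy Majorana phases. Here $\epsilon<t$ is the largest heavy-to-light ratio of a single state. The bound is optimal, and the minimal seesaw is the worst case. It includes the one-loop neutrino mass and extends to any number of pseudo-Dirac pairs. For masses above 100 GeV, heavy exchange dominates on at most about $1.4\times10^{-6}$ of the phases, or $6.9\times10^{-4}$ if lepton number is approximately conserved.

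## I. Introduction

Neutrino oscillations require neutrino masses, and the type-I seesaw mechanism [1] generates them by adding $n$ singlet fermions to the standard model. The neutral fermion mass matrix is then

$$
\begin{pmatrix}0&M_{\rm D}\\ M_{\rm D}^T&M_{\rm R}\end{pmatrix}
=\mathcal U\begin{pmatrix}\widehat M_\nu&0\\0&\widehat M_N\end{pmatrix}\mathcal U^T ,
\tag{1}
$$

with light masses $m_i$ in $\widehat M_\nu$ and heavy masses $M_k$ in $\widehat M_N$. The first three rows of the unitary matrix $\mathcal U$ consist of the light mixing matrix $V$ and the heavy mixing matrix $R$. They satisfy

$$
VV^\dagger+RR^\dagger=1,\qquad V\widehat M_\nu V^T+R\widehat M_NR^T=0 .
\tag{2}
$$

Xing [2] used the second relation to argue that light neutrino exchange usually dominates the $0\nu\beta\beta$ decay. From the data of that time he obtained

$$
\Big|\sum_k R_{ek}^2M_k\Big|<0.23\ {\rm eV}\quad(\text{conservatively } 0.85\ {\rm eV}).
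\tag{3}
$$

Blennow et al. [3] confirmed this picture with mass-dependent nuclear matrix elements. Later work found exceptions. Heavy exchange can dominate [4,5] or cancel the light amplitude [4,6]. One-loop corrections restrict these possibilities, as shown for two singlets in Ref. [7]. However, a tuned cancellation between the tree-level and one-loop masses always permits a sizable heavy contribution [8], and it also invalidates Eq. (3).

Neither light dominance nor Eq. (3) can therefore hold at every point of the parameter space. The question left open is how much of that space is exceptional. It has been addressed by estimates for particular textures and by numerical studies, mostly with two singlets [5,7–9]. Averages over Majorana phases are familiar for light neutrinos [10], but we know of no bound on the exceptional set for a general heavy sector.

Our first aim is to derive the optimal such bound. Let $m_\nu$ and $m_N$ be the light and heavy contributions to the effective mass, and let $\mathcal P$ denote a fraction of the heavy Majorana phases. We shall show that

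$$
\mathcal P\big(|m_N|>t\,|m_\nu|\big)\le\frac1\pi\arcsin\frac{\epsilon}{t}\qquad(t>\epsilon),
\tag{4}
$$

where $\epsilon\simeq(0.2\ {\rm GeV}/M_{\min})^2$ for masses well above the nuclear scale. The right-hand side depends neither on $n$ nor on the mixing strengths. The same method gives a version of Eq. (3) that includes both heavy exchange and the one-loop mass.

Our second aim is to identify the worst case, which turns out to be the minimal seesaw. We also treat models with an approximate lepton number symmetry, in which large mixing is natural and the Majorana phases are correlated.

## II. Sharp bound on the $0\nu\beta\beta$ decay

Write $x_k=M_k^2$, and for a real function $\psi$ define

$$
S[\psi]=\sum_{k=1}^n R_{ek}^2M_k\,\psi(x_k).
\tag{5}
$$

The decay rate is proportional to $|m_{\rm eff}|^2$, where $m_{\rm eff}=m_\nu+m_N$ and

$$
m_\nu=-S[\ell],\qquad m_N=S[f],\qquad m_{\rm eff}=-S[h],\qquad h=\ell-f .
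\tag{6}
$$

Here $f(x)$ is the nuclear matrix element for a neutrino of mass $\sqrt x$, divided by that for a massless neutrino. At tree level $\ell=1$, and Eq. (2) makes the first relation exact in $R$. At one loop and second order in $R$, one has $\ell=1-\delta$, with [7,8,11]

$$
\delta(x)=\sum_{B=Z,H}c_B\,\frac{x\ln(x/M_B^2)}{x-M_B^2}
=\sum_{B=Z,H}c_B\int_0^\infty\frac{x\,d\omega}{(x+\omega)(\omega+M_B^2)} .
\tag{7}
$$

The coefficients are $c_Z=3M_Z^2/(32\pi^2v^2)$ and $c_H=M_H^2/(32\pi^2v^2)$. We consider masses for which $\ell>0$.

Our inequalities do not depend on the form of $f$. For numerical values we use the interpolation $f=\kappa/(\kappa+x)$ with $\kappa=0.045\ {\rm GeV}^2$, the upper end of the range for $^{136}$Xe in Ref. [12]. We also take $v=174$ GeV, $M_Z=91.2$ GeV and $M_H=125$ GeV.

The heavy Majorana phases are $\phi_k=\arg R_{ek}^2$. Rephasing the columns of $R$ changes them freely without changing $|R_{\alpha k}|$ or the non-unitarity matrix $RR^\dagger$. We define $\mathcal P$ as the uniform measure on these phases, at fixed masses and fixed ratios $|R_{ek}/R_{el}|$. Every event considered below is invariant under a common complex rescaling of the $R_{ek}$, so only relative phases matter.

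These relative phases remain free when the light mass matrix $\mathbf m$ is held fixed. Suppose that $\mathbf m_{ee}\ne0$ and ${\rm rank}\,\mathbf m\le n$, and put $D_k=M_k\ell(x_k)$. We must solve $RDR^T=-\mathbf m$ with the electron row of $R$ proportional to a given vector $(\rho_1,\dots,\rho_n)$.

Except on a set of measure zero, $\sum\rho_k^2D_k\neq0$. The vector $(\rho_k\sqrt{D_k})$ can then be normalized and completed to a complex orthogonal matrix $O$, of which it is the first row. A Takagi factorization of the Schur complement of $\mathbf m_{ee}$ gives $-\mathbf m=LL^T$, where $L$ is $3\times n$ with first row $(\sqrt{-\mathbf m_{ee}},0,\dots,0)$. The Casas–Ibarra form [13] $R=LOD^{-1/2}$ is the required solution.

Our bounds thus also apply to models that reproduce a given light mass matrix. If further constraints, such as those on $RR^\dagger$, leave a fraction $q$ of the phases, the bounds on the relative fraction are multiplied by $1/q$.

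All our results follow from one inequality. Let

$$
A=\sum_k a_ke^{i\phi_k},\qquad B=\sum_k g_ka_ke^{i\phi_k},
\tag{8}
$$

with arbitrary nonzero $a_k$ and real $g_k$ satisfying $-1<g_-\le g_k\le g_+<1$. Then, for any number of terms,

$$
\boxed{\ \mathcal P\big(|B|>|A|\big)\le\frac1\pi\arcsin\frac{g_+-g_-}{1-g_+g_-}\ }
\tag{9}
$$

We prove this in three steps.

*Step 1: an exact formula.* Introduce an auxiliary phase $c=e^{i\theta}$, and set

$$
u_k=(c-g_k)a_ke^{i\phi_k},\qquad W=\sum_ku_k=cA-B .
$$

Since $|A|^2-|B|^2={\rm Re}[(cA+B)W^*]$, we have for every $\eta>0$

$$
\frac{|A|^2-|B|^2}{|W|^2+\eta^2}
={\rm Re}\sum_k\frac{c+g_k}{c-g_k}\;\frac{u_kW^*}{|W|^2+\eta^2}.
\tag{10}
$$

We average both sides over $\theta$ and all the $\phi_k$. For $\rho,\sigma\ge0$ we use the elementary integral

$$
\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac1{|\rho e^{i\phi}+\sigma|^2+\eta^2}=\frac1{Q(\rho,\sigma)},
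\tag{11}
$$

in which

$$
Q^2=(\rho^2-\sigma^2)^2+2\eta^2(\rho^2+\sigma^2)+\eta^4=(\rho^2-\sigma^2-\eta^2)^2+4\rho^2\eta^2 .
$$

On the left of Eq. (10) we integrate over $\theta$ first. The result is $(|A|^2-|B|^2)/Q(|A|,|B|)$. It is bounded by one in modulus and tends to ${\rm sign}(|A|^2-|B|^2)$ as $\eta\to0$. Now $|A|^2-|B|^2$ is a trigonometric polynomial with positive mean $\sum|a_k|^2(1-g_k^2)$, so its zeros have measure zero. By dominated convergence, the average of the left side tends to $1-2\mathcal P(|B|>|A|)$.

In the $k$th term on the right we integrate over $\phi_k$ first. Put $\rho=|u_k|$ and $\sigma=|W-u_k|$, neither of which depends on $\phi_k$. The imaginary part of $u_kW^*$ is odd in the angle between $u_k$ and $W-u_k$, so it drops out. The real part equals $(|W|^2+\rho^2-\sigma^2)/2$. Hence

$$
\int_0^{2\pi}\frac{d\phi_k}{2\pi}\,\frac{u_kW^*}{|W|^2+\eta^2}
=\frac12\left[1+\frac{\rho^2-\sigma^2-\eta^2}{Q(\rho,\sigma)}\right].
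\tag{12}
$$

This expression is real and lies in $[0,1]$. Its average over the other phases tends to

$$
p_k(\theta)=\mathcal P\big(|u_k|>|W-u_k|\big)+\tfrac12\,\mathcal P\big(|u_k|=|W-u_k|\big).
\tag{13}
$$

Moreover, $\sum_ku_kW^*/(|W|^2+\eta^2)\to1$ wherever $W\ne0$, which is almost everywhere. Therefore $\sum_kp_k(\theta)=1$. Taking $\eta\to0$ in the averaged Eq. (10), we obtain

$$
1-2\mathcal P\big(|B|>|A|\big)=\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_kp_k(\theta)\,K_{g_k}(\theta),
\tag{14}
$$

where $K_g$ is the Poisson kernel,

$$
K_g(\theta)={\rm Re}\,\frac{c+g}{c-g}=\frac{1-g^2}{1-2g\cos\theta+g^2}.
$$

The number of terms and their moduli now enter only through the probability vector $(p_k)$.

*Step 2: a symmetric interval.* Suppose that $g_\pm=\pm s$. For $|g|\le s$,

$$
K_g(\theta)\ge\frac{1-g^2}{1+2|g||\cos\theta|+g^2}\ge\frac{1-s^2}{1+2s|\cos\theta|+s^2}.
\tag{15}
$$

The average of the last expression over $\theta$ is

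$$
\frac4\pi\arctan\frac{1-s}{1+s}=1-\frac4\pi\arctan s .
$$

Since the $p_k$ are nonnegative and sum to one, Eq. (14) gives

$$
\mathcal P\big(|B|>|A|\big)\le\frac2\pi\arctan s=\frac1\pi\arcsin\frac{2s}{1+s^2}.
\tag{16}
$$

*Step 3: a general interval.* For real $|b|<1$, put $A'=A-bB$ and $B'=B-bA$. Then $|A'|^2-|B'|^2=(1-b^2)(|A|^2-|B|^2)$, so the event is unchanged. The new sums have the form (8), with $g_k'=(g_k-b)/(1-bg_k)$.

If $g=\tanh\chi$, this map shifts $\chi$ by a constant. We choose $b$ to center the interval, so that $s=\tanh[(\chi_+-\chi_-)/2]$. Then

$$
\frac{2s}{1+s^2}=\tanh(\chi_+-\chi_-)=\frac{g_+-g_-}{1-g_+g_-},
$$

and Eq. (16) becomes Eq. (9). This completes the proof.

The $p_k$ are known in another setting as the derivatives of the Ronkin function of a hyperplane [14]. Their sum rule also underlies Bernardi's proof of Rayleigh's theorem on planar random walks [15]. Krishnapur and Sarkar [16] bounded the probability that one real random linear form exceeds another, without optimal constants. To our knowledge Eqs. (9) and (14) are new.

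We now apply Eq. (9) to the decay amplitude. For the numerical limits we use the KamLAND-Zen result $|m_{\rm eff}|<28$–$122$ meV at 90% confidence level [17], and take its weakest value. The exceptional fractions quoted below are in addition to this confidence level.

- **Light versus heavy exchange.** Let the ratios $r_k=f(x_k)/\ell(x_k)$ lie in $[r_-,r_+]$, with $0\le r_-\le r_+<t$. Taking $A=tS[\ell]$ and $B=S[f]$ gives

$$
\mathcal P\big(|m_N|>t|m_\nu|\big)\le\frac1\pi\arcsin\frac{t\,(r_+-r_-)}{t^2-r_+r_-}.
\tag{17}
$$

  The choice $r_-=0$, $r_+=\epsilon\equiv\max_kr_k$ is Eq. (4). It does not depend on the overall sign of $f$. Outside the exceptional set, $|m_{\rm eff}|$ lies between $(1-t)|m_\nu|$ and $(1+t)|m_\nu|$.

- **The limit on $|\sum R_{ek}^2M_k|$ at one loop.** Let $h_-\le h(x_k)\le1$ and $0<\tau<h_-$. Taking $A=S[h]$ and $B=\tau S[1]$ gives

$$
\mathcal P\left(\Big|\sum_kR_{ek}^2M_k\Big|>\frac{|m_{\rm eff}|}{\tau}\right)\le\frac1\pi\arcsin\frac{\tau(1-h_-)}{h_--\tau^2}.
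\tag{18}
$$

  The function $f$ falls from $0.0431$ at 1 GeV to $4.5\times10^{-4}$ at 10 GeV. The function $\delta$ rises from $2\times10^{-4}$ at 10 GeV to $0.039$ at 10 TeV. Both are monotonic, so $h_-=0.956$ covers all masses between 1 GeV and 10 TeV. With $\tau=1/2$,

$$
\Big|\sum_kR_{ek}^2M_k\Big|<0.25\ {\rm eV}\quad\text{on more than }99\%\text{ of the phases}.
\tag{19}
$$

  The numerical gain over the conservative value in Eq. (3) comes from the newer data. The gain in validity is that neither heavy exchange nor the one-loop mass is neglected.

- **Arbitrary spectra and individual states.** Let $J$ be any set of singlets with $h(x_k)\ge h_->0$. The other singlets may have any masses, including masses below the nuclear scale. Take $A=S[h]$, with $g_k=\gamma h_-/h(x_k)$ in $J$ and $g_k=0$ elsewhere, where $\gamma=\sin\pi\alpha$ and $0<\alpha<1/2$. Outside a fraction $\alpha$ of the phases,

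$$
\Big|\sum_{k\in J}R_{ek}^2M_k\Big|\le\frac{|m_{\rm eff}|}{h_-\sin\pi\alpha}.
\tag{20}
$$

  Choosing $J$ to contain only the largest term bounds all the terms at once. On 95% of the phases, every singlet between 1 GeV and 10 TeV has $|R_{ek}|^2M_k<0.82$ eV.

- **The heavy-exchange parameter.** If all singlets have $h(x_k)\ge h_->0$, take $A=S[h]$ and $g_k=\gamma h_-M_{\min}^2/[x_kh(x_k)]$. Outside a fraction $\alpha$ of the phases,

$$
\Big|\sum_k\frac{R_{ek}^2}{M_k}\Big|\le\frac{|m_{\rm eff}|}{h_-M_{\min}^2\sin\pi\alpha}.
\tag{21}
$$

  For masses between 100 GeV and 10 TeV and $\alpha=1\%$, the limit is $4.1\times10^{-13}\ {\rm GeV}^{-1}$. The usual limit, obtained by keeping heavy exchange alone, is $|m_{\rm eff}|/\kappa<2.7\times10^{-9}\ {\rm GeV}^{-1}$.

## III. The minimal and pseudo-Dirac seesaw scenarios

### A. Two heavy Majorana neutrinos

For two terms with $a_1,a_2>0$,

$$
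|A|^2-|B|^2=a_1^2(1-g_1^2)+a_2^2(1-g_2^2)+2a_1a_2(1-g_1g_2)\cos(\phi_1-\phi_2).
$$

The exceptional set is therefore an arc centered at $\phi_1-\phi_2=\pi$, and

$$
\mathcal P=\frac1\pi\arccos\min(C,1),\qquad
C=\frac{a_1^2(1-g_1^2)+a_2^2(1-g_2^2)}{2a_1a_2(1-g_1g_2)} .
\tag{22}
$$

The smallest $C$ occurs when $a_1^2(1-g_1^2)=a_2^2(1-g_2^2)$, and it obeys

$$
1-C_{\min}^2=\left(\frac{g_1-g_2}{1-g_1g_2}\right)^2 .
\tag{23}
$$

Thus Eq. (9) becomes an equality when $g_1$ and $g_2$ are the endpoints of the interval.

In particular, the minimal seesaw attains Eq. (17) when $r_1$ and $r_2$ equal $r_+$ and $r_-$, and

$$
|R_{e1}|^2M_1\sqrt{t^2\ell^2(x_1)-f^2(x_1)}=|R_{e2}|^2M_2\sqrt{t^2\ell^2(x_2)-f^2(x_2)} .
\tag{24}
$$

It approaches Eq. (4) for $M_2\gg M_1$. By the construction in Sec. II, this extremal family is compatible with any light mass matrix of rank two with $\mathbf m_{ee}\neq0$. The bound cannot be improved for larger $n$ either, because the extra singlets may be nearly decoupled.

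With three or more nonzero terms and $g_-<g_+$, the inequality (9) is strict. To see this, work with $g_\pm=\pm s$. Each $W-u_k$ now contains at least two terms, so ties in Eq. (13) have measure zero and $p_k(\theta)$ is continuous.

Equality in Eq. (16) would require equality in Eq. (15) wherever $p_k>0$. For $\cos\theta>0$, only terms with $g_k=-s$ could then have $p_k>0$. For $\cos\theta<0$, only terms with $g_k=+s$ could. Continuity at $\theta=\pi/2$ would make every $p_k$ vanish, contradicting $\sum p_k=1$. The minimal seesaw is therefore the only case of equality.

For $n=3$, Eq. (14) also gives the exact fraction as a single integral. If $|u_1|,|u_2|,|u_3|$ form a triangle, $\pi p_k$ is the angle opposite $|u_k|$. Otherwise $p_k=1$ for the longest side.

### B. Approximate lepton number conservation

Large mixing arises naturally when the singlets form Dirac pairs and lepton number is only slightly broken [18]. The Majorana phases within each pair are then locked. The free phases are instead those of the symmetry-breaking parameters.

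Take any number of pairs, and write $M_{\rm R}$ and the electron row $d$ of $M_{\rm D}$ as

$$
M_{\rm R}=\begin{pmatrix}\mu'&\Lambda\\ \Lambda&\mu\end{pmatrix},\qquad d=(y,\ \xi).
\tag{25}
$$

Here $\Lambda={\rm Diag}\{\Lambda_i\}$ is positive. Lepton number is broken by the vector $\xi$ and the symmetric matrices $\mu$ and $\mu'$. We work to first order in these three quantities and to second order in $M_{\rm D}$. The mixings $|y_i|/\Lambda_i$ are fixed and arbitrary within this expansion. In this subsection $\mathcal P$ is the uniform measure on the phases of $\xi_i$, $\mu_{ij}$ and $\mu'_{ij}$ $(i\le j)$, at fixed moduli.

At leading order $M_{\rm R}=U\widehat M_NU^T$ with $U$ unitary, and $R=M_{\rm D}U^*\widehat M_N^{-1}$. With $\Psi(x)=\psi(x)/x$, Eq. (5) becomes

$$
S[\psi]=d\,M_{\rm R}^\dagger\,\Psi(M_{\rm R}M_{\rm R}^\dagger)\,d^T .
\tag{26}
$$

To first order, $M_{\rm R}M_{\rm R}^\dagger$ has diagonal blocks $\Lambda^2$ and lower-left block $\Lambda\mu'^*+\mu\Lambda$. The first-order change of a matrix function is obtained by multiplying each entry of the perturbation by a divided difference [19],

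$$
\Psi[x_i,x_j]=\frac{\Psi(x_i)-\Psi(x_j)}{x_i-x_j},\qquad x_i=\Lambda_i^2 .
$$

This is read as a derivative when $x_i=x_j$, so degenerate pairs cause no difficulty. Using $\Psi(x_j)+x_i\Psi[x_i,x_j]=\psi[x_i,x_j]$, we find

$$
S[\psi]=2\sum_iy_i\xi_i\Lambda_i\Psi(x_i)
+\sum_{i,j}y_iy_j\Big(\Lambda_i\Lambda_j\,\Psi[x_i,x_j]\,\mu_{ij}+\psi[x_i,x_j]\,\mu'^*_{ij}\Big).
\tag{27}
$$

For one pair this reproduces the tree-level, one-loop and heavy-exchange expressions of Ref. [7] at first order.

Equation (27) is a sum of terms with independent phases, so Eq. (9) applies once the ratios of the coefficients in $S[f]$ and $S[\ell]$ are bounded. Assume $f\ge0$ and $f'\le0$, and note that $\ell'<0$ by Eq. (7). By Cauchy's mean value theorem, the ratios for $\xi_i$, $\mu_{ij}$ and $\mu'_{ij}$ are, respectively,

$$
\frac f\ell,\qquad \frac{f+x|f'|}{\ell+x|\ell'|},\qquad \frac{|f'|}{|\ell'|}.
\tag{28}
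$$

The first is evaluated at $x_i$, and the others at some $x$ between $x_i$ and $x_j$. The second expression lies between the other two. All the ratios therefore belong to $[0,\epsilon_*]$, where $\epsilon_*$ is the largest value of $f/\ell$ or $f'/\ell'$ on the mass interval. Hence

$$
\mathcal P\big(|m_N|>t|m_\nu|\big)\le\frac1\pi\arcsin\frac{\epsilon_*}{t}\qquad(t>\epsilon_*),
\tag{29}
$$

for any number of pairs and any hierarchy among the breaking parameters. The loop correction is essential here. At tree level $\ell'=0$, and $\mu'$ contributes to $m_N$ but not to $m_\nu$.

Two other kinds of terms can be added without changing Eq. (29), if they have independent phases and masses in the same interval. One is an unpaired Majorana singlet, with ratio $f/\ell$. The other is a block of two singlets with $R_{e1}^2M_1+R_{e2}^2M_2=0$ and an arbitrary splitting, as in the extended seesaw limit of Ref. [7]. Its ratio is $f[x_1,x_2]/\ell[x_1,x_2]\le\epsilon_*$.

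To evaluate $\epsilon_*$, we differentiate the integral in Eq. (7). This shows that $x^2\delta'(x)$ is increasing and that $x\delta'(x)\le c_Z+c_H<0.0043$. For $f=\kappa/(\kappa+x)$ and $\ell>0.0043$, both $f/\ell$ and $f'/\ell'$ are then at most $\kappa/(x^2\delta')$. We may thus take

$$
\epsilon_*=\frac{\kappa}{\Lambda_{\min}^2\sum_Bc_B\,G(\Lambda_{\min}^2/M_B^2)},\qquad
G(z)=\frac{z\,(z-1-\ln z)}{(z-1)^2}.
\tag{30}
$$

**Table I.** Upper bounds, rounded to two digits, on the fraction of phases with $|m_N|>|m_\nu|$. They follow from Eq. (4) for independent Majorana phases and from Eq. (29) for pseudo-Dirac pairs. Small entries scale linearly with $\kappa$.

| Lightest mass | $\epsilon$ | Eq. (4) | $\epsilon_*$ | Eq. (29) |
|---|---|---|---|---|
| 1 GeV | $4.3\times10^{-2}$ | $1.4\times10^{-2}$ | $>1$ | no bound |
| 10 GeV | $4.5\times10^{-4}$ | $1.4\times10^{-4}$ | $2.9$ | no bound |
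| 30 GeV | $5.0\times10^{-5}$ | $1.6\times10^{-5}$ | $7.4\times10^{-2}$ | $2.4\times10^{-2}$ |
| 100 GeV | $4.5\times10^{-6}$ | $1.4\times10^{-6}$ | $2.2\times10^{-3}$ | $6.9\times10^{-4}$ |
| 1 TeV | $4.6\times10^{-8}$ | $1.5\times10^{-8}$ | $1.1\times10^{-5}$ | $3.5\times10^{-6}$ |

A single pair with only $\xi$ and $\mu'$ nonzero is a two-term case. With the optimal ratio of moduli it attains Eq. (17), with $r_-=f/\ell$ and $r_+=f'/\ell'$. Since $r_-/r_+<0.005$ for these masses, the last column of Table I cannot be lowered by more than about half a percent.

The bounds can also be read as limits on the masses. For heavy exchange to dominate on at least 5% of the phases, one needs $\epsilon$ or $\epsilon_*$ to be at least $\sin(\pi/20)$. This requires $M_{\min}\lesssim0.5$ GeV for independent Majorana phases, and $\Lambda_{\min}\lesssim24$ GeV for pseudo-Dirac pairs. The value $\epsilon_*=1$ is reached near 14 GeV, in line with the scales of 5–10 GeV found for particular models in Refs. [5,7].

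## IV. Summary

We have replaced the expectation that light neutrinos usually dominate the $0\nu\beta\beta$ decay by the optimal bound (4), valid for any number of heavy neutrinos. The minimal seesaw is the worst case, and additional singlets never raise the bound. The same inequality gives Eq. (18), a one-loop form of the limit on $|\sum R_{ek}^2M_k|$, and Eq. (20), which allows singlets of any mass to be present. It also gives Eq. (29), which covers any number of pseudo-Dirac pairs with large mixing.

These results bound the measure of the exceptional set and do not exclude any particular point. They hold for every distribution of masses and moduli in the stated ranges, provided that the phases are uniform. If the phase density is at most $K$ times the uniform one, the bounds are multiplied by $K$. They do not apply when exact CP conservation is imposed, or to scans that select cancelling phases by construction, such as those at large imaginary Casas–Ibarra angles.

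The tree-level statements of Sec. II are exact in the mixing, while the one-loop statements hold at second order in it. Nuclear uncertainties enter the fractions only through $f$, so improved matrix elements can be inserted directly.

## References

[1] P. Minkowski, Phys. Lett. B **67**, 421 (1977); T. Yanagida, KEK report 79-18 (1979); M. Gell-Mann, P. Ramond, and R. Slansky, in *Supergravity* (North Holland, 1979); R. N. Mohapatra and G. Senjanović, Phys. Rev. Lett. **44**, 912 (1980).

[2] Z. Z. Xing, arXiv:0907.3014.

[3] M. Blennow, E. Fernandez-Martinez, J. Lopez-Pavon, and J. Menendez, JHEP **07**, 096 (2010).

[4] A. Ibarra, E. Molinaro, and S. T. Petcov, JHEP **09**, 108 (2010); Phys. Rev. D **84**, 013005 (2011).

[5] M. Mitra, G. Senjanović, and F. Vissani, Nucl. Phys. B **856**, 26 (2012).

[6] T. Asaka, H. Ishida, and K. Tanaka, Phys. Rev. D **103**, 015014 (2021).

[7] J. Lopez-Pavon, S. Pascoli, and C. F. Wong, arXiv:1209.5342.

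[8] J. Lopez-Pavon, E. Molinaro, and S. T. Petcov, arXiv:1506.05296.

[9] P. D. Bolton, F. F. Deppisch, and P. S. B. Dev, arXiv:1912.03058; J. de Vries, M. Drewes, Y. Georis, J. Klarić, and V. Plakkot, arXiv:2407.10560.

[10] G. Benato, Eur. Phys. J. C **75**, 563 (2015); M. Agostini, G. Benato, and J. A. Detwiler, Phys. Rev. D **96**, 053001 (2017); G. Y. Huang and S. Zhou, arXiv:1902.03839.

[11] A. Pilaftsis, Z. Phys. C **55**, 275 (1992); W. Grimus and L. Lavoura, Phys. Lett. B **546**, 86 (2002).

[12] A. Faessler, M. González, S. Kovalenko, and F. Šimkovic, arXiv:1408.6077.

[13] J. A. Casas and A. Ibarra, Nucl. Phys. B **618**, 171 (2001).

[14] J. Lundqvist, arXiv:1306.6249.

[15] O. Bernardi, arXiv:1007.4870.

[16] M. Krishnapur and S. Sarkar, arXiv:1612.09045.

[17] KamLAND-Zen Collaboration, S. Abe et al., Phys. Rev. Lett. **135**, 262501 (2025).

[18] R. N. Mohapatra and J. W. F. Valle, Phys. Rev. D **34**, 1642 (1986); J. Kersten and A. Yu. Smirnov, Phys. Rev. D **76**, 073005 (2007).

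[19] R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. V.3.
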